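\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\V{{\mathcal V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of uniqueness for the vacant set of Brownian interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mu and Sapozhnikov that the vacant set of Brownian interlacements in $\R^d$, $d\geq3$, almost surely has at most one unbounded component, for every level and radius. A dimension count and a Peierls argument replace their multiscale analysis of Brownian excursions. The connectivity of the occupied set, previously obtained from capacity estimates, follows from the same Burton--Keane lemma as the theorem itself.
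\end{abstract}

\section{Introduction}

This paper concerns the part of $\R^d$, $d\geq 3$, that Brownian interlacements leave uncovered. The model is due to Sznitman \cite{Sz}. One takes a Poisson process of two-sided Brownian trajectories, with intensity proportional to $\alpha>0$, and removes from $\R^d$ their closed $r$-neighborhoods, or sausages. The remaining open set is the vacant set $\V^\alpha_r$. Li \cite{Li} showed that it has an unbounded component for small $\alpha$ and none for large $\alpha$.

For the lattice version of the model, uniqueness of the infinite vacant cluster was proved by Teixeira \cite{Te} on $\Z^d$, and by Mu and Sapozhnikov \cite{MS2} on amenable transitive transient graphs. In the continuum, Mu and Sapozhnikov \cite{MS} proved that for all $\alpha,r>0$,
\begin{equation}\label{intro:main}
\begin{array}{c}
\text{the number of unbounded components of $\V^\alpha_r$}\\
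\text{is almost surely $0$ or almost surely $1$.}
\end{array}
\end{equation}
We reprove \eqref{intro:main} in Theorem~\ref{thm:main}, using only the construction of the model and classical facts about Brownian motion.

Two obstacles stand in the way of the argument of Burton and Keane \cite{BK}. The first is that a bounded region might be crossed by a great many thin vacant components. In \cite{MS} their expected number is shown to be finite. This rests on a sharp bound for the probability that Brownian paths surround a ball without entering it, proved by means of a cascade of excursions at random scales. We need only a qualitative statement: for finitely many Brownian paths, almost surely
\begin{equation}\label{intro:critical}
\begin{array}{c}
\text{no point at distance $1$ from the paths lies in the}\\
\text{convex hull of its nearest points on the paths.}
\end{array}
\end{equation}
No scales enter here, because the nearest points can be kept a fixed distance apart. Touching a sphere near $k$ given points, with precision $\varepsilon$, has probability $O(\varepsilon^{dk})$, while the configurations to be excluded form a manifold of dimension $dk-1$. By \eqref{intro:critical}, the number of vacant components is locally finite. A Peierls argument then shows that every vacant route to infinity passes infinitely many places where this number is below a fixed constant. That suffices for a Burton--Keane argument which counts volume instead of boundary.

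The second obstacle is that trajectories cannot be erased locally. Here we keep the idea of \cite{MS,MS2}, which is to reroute them through the occupied set. The connectivity this requires is derived in \cite{MS} by adapting the capacity estimates of \cite{Li}. We obtain it from a zero--one law. If an independent trajectory met every occupied cluster only finitely often, then adding it would create a trifurcation.

Several other ingredients have precedents. Statement \eqref{intro:critical} says that $1$ is a regular value of a distance function. For one path and $d\leq3$ this was proved by Rataj, Schmidt and Spodarev \cite{RSS}, building on Fu \cite{Fu}. Lemma~\ref{l:finite} is a standard consequence of regularity, and a limiting form of the hemiball lemma of \cite{MS}. Decoupling by excursions is used in \cite{MS} and, for the lattice model, in \cite{DRS}. The volume form of the Burton--Keane argument goes back to Gandolfi, Keane and Newman \cite{GKN}. Teixeira and Tykesson \cite{TT} used trifurcations to prove connectivity of discrete interlacements. We do not recover the quantitative estimates of \cite{MS}, which have an interest of their own.

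Section~\ref{sec:local} treats finitely many Wiener sausages. Section~\ref{sec:BI} recalls the model, and Section~\ref{sec:BK} proves the Burton--Keane lemma. The lemma is applied to the occupied set in Section~\ref{sec:conn} and to the vacant set in Section~\ref{sec:unique}.

Closed and open balls are denoted by $B(x,r)$ and $B^\circ(x,r)$, with $x$ omitted if $x=0$, and $B(A,r)=\bigcup_{x\in A}B(x,r)$. We identify a path with its range when convenient. Points of $\Z^d$ are called sites, and $\rho=\sqrt d$. Positive constants $c,C$ may change from line to line.

\section{Local finiteness for the vacant set of several Wiener sausages}\label{sec:local}

In this section we control the number of vacant components near a site. For a closed set $S$, a \emph{cell at $z\in\Z^d$} is a component of $B^\circ(z,2\rho)\setminus B(S,1)$ that meets $B(z,\rho)$. The number $N_z(S)$ of such cells depends only on $S\cap B(z,3\rho)$.

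An \emph{excursion} is a Brownian motion started on $\partial B(4\rho)$ and stopped on $\partial B(5\rho)$. Its \emph{trace} is the intersection of its range with $B(3\rho)$. Let $\mathsf P_a$ be the law of the trace of an excursion from $a$. Let $\mathsf P_{a,b}$ be its conditional law given that the excursion ends at $b$, in the version provided by \eqref{eq:harnack} below.

\begin{theorem}\label{thm:local}
For every $\theta>0$ there is $M=M(d,\theta)$ with the following property. For every $n\geq0$ and all endpoints $a_i,b_i$, the union $S$ of $n$ independent traces with laws $\mathsf P_{a_i,b_i}$ satisfies $\mathsf P[N_0(S)>M]\leq\theta$.
\end{theorem}

\subsection{Critical points}

Call $x\in B(\rho)$ \emph{critical} for a compact set $S$ if $\mathrm{dist}(x,S)=1$ and $x$ lies in the convex hull of $S\cap\partial B(x,1)$.

\begin{lemma}\label{l:critical}
Let $S$ be the union of the traces of $n$ independent excursions with given starting points. Almost surely $S$ has no critical point.
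\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, a critical point $x$ lies in the convex hull of affinely independent points $p_1,\dots,p_k\in S\cap\partial B(x,1)$, where $2\leq k\leq d+1$. Thus the simplex $p_1,\dots,p_k$ has circumcenter $x$ and circumradius $1$.

Fix $k$, and let $\Sigma$ be the set of all tuples $(x,p_1,\dots,p_k)$ with this last property. On the open set of affinely independent tuples in $\R^{dk}$, the circumcenter and circumradius are smooth functions. The circumradius is positive and homogeneous of degree one, so its gradient never vanishes. Hence $\Sigma$ is a smooth manifold of dimension $dk-1$. Call a tuple \emph{realized} if $S$ contains all the $p_i$ and misses $B^\circ(x,1)$. By $\sigma$-compactness, it suffices to fix a compact set $\Sigma'\subset\Sigma\cap\{x\in B(\rho)\}$ and show that almost surely no tuple in $\Sigma'$ is realized. Constants may now depend on $\Sigma'$ and $n$. In particular, $|p_i-p_j|\geq c$ on $\Sigma'$ for $i\neq j$.

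For small $\varepsilon$, cover $\Sigma'$ by at most $C\varepsilon^{1-dk}$ balls of radius $\varepsilon$ centered in $\Sigma'$. Let $(x,p_1,\dots,p_k)$ be one of the centers, and put $s=1-2\varepsilon$. If a tuple in its ball is realized, then $S$ meets every $U_i=B(p_i,\varepsilon)$ and misses $A=B(x,s)$. We claim that
\begin{equation}\label{eq:hit}
\mathsf P[S\text{ meets }U_1,\dots,U_k\text{ and misses }A]\leq C\varepsilon^{dk}.
\end{equation}
The union bound then gives total probability at most $C\varepsilon$, and the lemma follows as $\varepsilon\to0$.

To prove \eqref{eq:hit}, let $q_i=x+s(p_i-x)\in\partial A$ and consider
\[
h_0(y)=1-\Big(\frac{s}{|y-x|}\Big)^{d-2},\qquad
h_i(y)=\frac{|y-x|^2-s^2}{|y-q_i|^d}\quad(1\leq i\leq k).
\]
These functions are positive and harmonic outside $A$, the $h_i$ with $i\geq1$ being Poisson kernels. For any such function $h$, optional stopping shows that Brownian motion from $y$ reaches a closed set $U$ before $A$ with probability at most $h(y)/\inf_Uh$. For $i,j\geq1$ with $j\neq i$ we have
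\begin{gather*}
h_i\geq c\varepsilon^{1-d}\text{ on }U_i,\qquad
h_i\leq C\text{ on }\partial B(4\rho),\qquad
h_i\leq C\varepsilon\text{ on }U_j,\\
h_0\leq C\varepsilon\text{ on }U_i,\qquad
h_0\geq c\text{ on }\partial B(5\rho).
\end{gather*}
So, without hitting $A$, an excursion gets from its starting point to $U_i$, from $U_j$ to $U_i$, and from $U_i$ to $\partial B(5\rho)$ with probabilities at most $C\varepsilon^{d-1}$, $C\varepsilon^d$ and $C\varepsilon$, respectively. By the strong Markov property, it visits $m\geq1$ prescribed balls $U_i$ in a prescribed order and avoids $A$ with probability at most
\[
C\,\varepsilon^{d-1}\,\varepsilon^{d(m-1)}\,\varepsilon=C\varepsilon^{dm}.
\]
Assign each ball to one excursion that visits it. Using independence and summing over the assignments and orders gives \eqref{eq:hit}.
\end{proof}

\begin{lemma}\label{l:finite}
If a compact set $S$ has no critical point, then $N_0(S)<\infty$.
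\end{lemma}

\begin{proof}
Call the points outside $B(S,1)$ vacant. By compactness of $B(\rho)$, it suffices to show that all vacant points close enough to a given $x\in B(\rho)$ lie in one component of $B^\circ(2\rho)\setminus B(S,1)$. This is clear unless $\mathrm{dist}(x,S)=1$.

In that case, as $x$ is not critical, there is a unit vector $e$ with $\langle x-p,e\rangle>0$ for all $p\in S\cap\partial B(x,1)$. By compactness there is $\eta\in(0,\frac12)$ such that
\[
\langle y-p,e\rangle>0\quad\text{for all }y\in B(x,\eta)\text{ and }p\in S\cap B(x,1+3\eta).
\]
For $y\in B(x,\eta)$, the distance $|y+te-p|$ is strictly increasing in $t\in[0,\eta]$ for these $p$, and exceeds $1$ for all other $p\in S$. Hence $x+\eta e$ is vacant, and every vacant $y\in B(x,\eta)$ is joined to $y+\eta e$ by a vacant segment in $B^\circ(2\rho)$. For $y$ close to $x$, the point $y+\eta e$ lies in a fixed small vacant ball around $x+\eta e$.
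\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Let $\mathsf Q=\mathsf P_{a_0}$ for a fixed $a_0\in\partial B(4\rho)$. We first show that the endpoints matter only up to a constant $C_0=C_0(d)$:
\begin{equation}\label{eq:harnack}
C_0^{-1}\mathsf Q\leq\mathsf P_{a,b}\leq C_0\mathsf Q.
\end{equation}
Write $\asymp$ for equality up to factors depending only on $d$. For an event $E$ concerning the trace, $\mathsf P_a[E]$ extends to a harmonic function of $a$ in the annulus $3\rho<|a|<5\rho$. Harnack's inequality gives $\mathsf P_a[E]\asymp\mathsf Q[E]$ for $a\in\partial B(4\rho)$.

For a Borel set $D\subset\partial B(5\rho)$, let $u_D(y)$ be the probability that Brownian motion from $y\in\partial B(4\rho)$ leaves this annulus through $D$. By Harnack's inequality, $u_D(y)$ is comparable to its average over $y$. By rotation invariance, that average is a constant multiple of the area $|D|$. Let $\tau_0=0,\tau_1,\dots$ be the successive returns of an excursion $W$ to $\partial B(4\rho)$ after visits to $B(3\rho)$, set to $\infty$ once it has ended. Decomposing according to the last return,
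\[
\mathsf P[\text{trace}\in E,\ \text{endpoint}\in D]
=\sum_{k\geq0}\mathsf E\big[u_D(W_{\tau_k});\ \tau_k<\infty,\ W[0,\tau_k]\cap B(3\rho)\in E\big].
\]
Since $u_D\asymp|D|$, comparison with the case $D=\partial B(5\rho)$ shows that this is $\asymp\mathsf P_a[E]\,|D|$. This proves \eqref{eq:harnack}.

With positive $\mathsf Q$-probability, the unit neighborhood of a single trace covers $B(\rho)$, which forces $N_0=0$. The two sides of \eqref{eq:harnack} therefore give
\[
\mathsf P[N_0(S)>M]\leq\min\big\{(1-c)^n,\ C_0^n\,\mathsf Q^{\otimes n}[N_0>M]\big\}.
\]
The first term is at most $\theta$ for all but finitely many $n$. For each remaining $n$, the second term tends to $0$ as $M\to\infty$, by Lemmas~\ref{l:critical} and~\ref{l:finite}. \qed

\section{Brownian interlacements}\label{sec:BI}

A \emph{trajectory} is a continuous path $w:\R\to\R^d$ tending to infinity in both time directions, taken modulo time shifts. Sznitman \cite[Theorem~2.2 and (2.3), (2.16), (2.17), (2.20)]{Sz} constructed a $\sigma$-finite measure $\nu$ on trajectories with the following properties.
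\begin{itemize}
\item[(I1)] The trajectories visiting a closed ball $B$ of positive radius have mass $\mathrm{cap}(B)\in(0,\infty)$. Normalize $\nu$ on this set, and let time $0$ be the first entrance in $B$. Then, given $(w(t))_{t\leq0}$, the path $(w(t))_{t\geq0}$ is a Brownian motion from $w(0)\in\partial B$.
\item[(I2)] The measure $\nu$ is invariant under translations and time reversal. Brownian scaling by $\lambda$ maps it to $\lambda^{2-d}\nu$.
\end{itemize}
Let $\omega$ be a Poisson process of intensity $\alpha\nu$, with law $\P$, and let
\[
\V^\alpha_r=\R^d\setminus\bigcup_{w\in\omega}B(w,r).
\]
Only finitely many trajectories visit any ball, so this set is open. By (I2), $\lambda\V^\alpha_r$ has the law of $\V^{\lambda^{2-d}\alpha}_{\lambda r}$. We may thus take $r=1$, and we write $\V=\V_1^\alpha$.

By (I1), the mass of the trajectories visiting both $B(R)$ and $B(x,R)$ tends to $0$ as $|x|\to\infty$. So an event determined by the trajectories visiting $B(R)$ is asymptotically independent of its distant translates. Such events approximate all events, and hence
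\begin{equation}\label{eq:ergodic}
\text{every event invariant under translations of $\Z^d$ has probability $0$ or $1$.}
\end{equation}

\section{Branches of stationary graphs}\label{sec:BK}

In this section we prove the counting lemma used for both the occupied and the vacant set. A \emph{branch} of a finite connected vertex set $F$ in a graph $G$ is a component of $G\setminus F$ adjacent to $F$.

\begin{lemma}\label{l:BK}
Let $G$ be a random countable graph, each of whose vertices is located at a site of $\Z^d$. Suppose that some vertices are marked, at most $M$ at each site, where $M$ is a constant. Suppose also that the law of this structure is invariant under translations of $\Z^d$. Then almost surely no finite connected set has three branches that each contain infinitely many marked vertices.
\end{lemma}

\begin{proof}
We begin with a deterministic claim. If $F_1,\dots,F_m$ are disjoint finite connected sets, each with three designated branches, then some $m$ of the designated branches are pairwise disjoint.

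We may assume that $G$ is connected and, after contraction, that each $F_k$ is a single vertex $x_k$. Number these by nondecreasing graph distance from $x_1$. For $j<k$, a shortest path from $x_j$ to $x_1$ avoids $x_k$. Hence $x_1,\dots,x_{k-1}$ lie in a single branch of $x_k$, and $x_k$ has two designated branches $D,D'$ containing none of them. Suppose that we have $k-1$ disjoint designated branches of $x_1,\dots,x_{k-1}$. At most one contains $x_k$, and we discard it. Each of the others, together with its own vertex $x_j$, is a connected set avoiding $x_k$, and so is disjoint from $D$ and $D'$. Adding $D$ and $D'$ completes the induction.

For positive integers $t,s,L$, call a site $z$ a \emph{trifurcation} if some finite connected set located in $B(z,t)$ has three branches, each containing at least $L$ marked vertices located in $B(z,s)$. Different sites of $3t\Z^d$ give disjoint sets. By the claim, the number of trifurcations among the $(2n+1)^d$ sites of $3t\Z^d\cap[-3tn,3tn]^d$ is at most $M(6tn+2s+1)^d/L$. Taking expectations and letting $n\to\infty$, we get
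\[
\P[0\text{ is a trifurcation}]\leq M(3t)^d/L.
\]
Now let $s\to\infty$ and then $L\to\infty$. It follows that almost surely no set located in $B(t)$ has three branches with infinitely many marked vertices each. Since $t$ is arbitrary, the lemma is proved.
\end{proof}

\section{Connectivity of Brownian interlacements}\label{sec:conn}

In this section we show that, after a piece of a trajectory is cut out, a unit ball can still be moved between the two loose ends inside the occupied set.

\begin{proposition}\label{p:conn}
Let $\omega'$ consist of the trajectories of $\omega$ that avoid a given ball $B(K)$. Almost surely, for every $w\in\omega$ visiting $B(K)$ and all $s\leq t$, there is a path $\sigma$ from $w(s)$ to $w(t)$ with
\begin{equation}\label{eq:conn}
B(\sigma,1)\subset B\big(w(-\infty,s],1\big)\cup B\big(w[t,\infty),1\big)\cup\bigcup_{w'\in\omega'}B(w',1).
\end{equation}
\end{proposition}

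Say that a path $w$ \emph{buries} the site $z$ if $B(z,2)\subset B(w[t,t+1],1)$ for some $t$. In that case $w$ visits $B(z,1)$.

For $A\subset\Z^d$, the event that a Brownian motion $W$ buries infinitely many sites of $A$ is invariant under time shifts. Its probability is a bounded harmonic function of the starting point, hence constant, and it equals $0$ or $1$ by L\'evy's zero--one law. Call $A$ \emph{recurrent} if it equals $1$. By (I1) and time reversal, for each $A$ and $\nu$-almost every $w$,
\begin{equation}\label{eq:dichotomy}
\begin{array}{l}
\text{if $A$ is recurrent, every half-path of $w$ buries infinitely many sites of $A$;}\\
\text{otherwise, $w$ buries only finitely many sites of $A$.}
\end{array}
\end{equation}
The set $\Z^d$ is recurrent. Indeed, the events $B(W_k,\rho+2)\subset B(W[k,k+1],1)$, $k\geq0$, are independent and have the same positive probability, and $|W_k|\to\infty$.

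Order the sites buried by a trajectory $w$ by the time of its first entrance in $B(z,1)$, breaking ties lexicographically, and join consecutive sites by edges. For $\nu$-almost every $w$ this gives an infinite path graph $\Gamma(w)$. The union $\Gamma(\omega)=\bigcup_{w\in\omega}\Gamma(w)$ is a locally finite graph with a translation invariant law, and all its components are infinite. Each site is a vertex of $\Gamma(\omega)$ with the same positive probability.

\begin{lemma}\label{l:recurrent}
Almost surely $\Gamma(\omega)$ has a recurrent component.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{eq:ergodic}, almost surely no component is recurrent. Let $w$ be an independent trajectory, sampled from $\nu$ normalized on the trajectories visiting $B(1)$. By independence and Fatou's lemma, with positive probability infinitely many sites of $\Gamma(w)$ are vertices of $\Gamma(\omega)$. By \eqref{eq:dichotomy}, each component of $\Gamma(\omega)$ contains only finitely many of them. So with positive probability there are three components $C_1,C_2,C_3$ of $\Gamma(\omega)$, each meeting $\Gamma(w)$ in a finite nonempty set.

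Let $F$ be a finite segment of $\Gamma(w)$ containing these three sets. By local finiteness, each $C_i\setminus F$ has an infinite component. It contains no site of $\Gamma(w)$, so it is a branch of $F$ in $\Gamma(\omega+\delta_w)$. Thus $F$ has three infinite branches.

Adding $w$ just raises by one the Poisson number of trajectories visiting $B(1)$. Hence the law of $\omega+\delta_w$ is absolutely continuous with respect to $\P$. This contradicts Lemma~\ref{l:BK}, applied to $\Gamma(\omega)$ with all vertices marked.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:conn}]
The process $\omega'$ is distributed as $\omega$ conditioned on the event that no trajectory visits $B(K)$. This event has positive probability, so $\Gamma(\omega')$ almost surely has a recurrent component $A$. The trajectories visiting $B(K)$ are independent of $\omega'$. By \eqref{eq:dichotomy}, both $w(-\infty,s]$ and $w[t,\infty)$ bury sites of $A$.

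Let $H$ be the set of $x$ for which $B(x,1)$ lies in the right-hand side of \eqref{eq:conn}. It contains the two half-paths, the trajectories of $\omega'$, and the balls $B(z,1)$, $z\in A$. The balls around adjacent sites of $A$ are visited by a common trajectory of $\omega'$, so all these balls lie in one path component of $H$. Each half-path visits one of them. Thus $w(s)$ and $w(t)$ are joined by a path in $H$.
\end{proof}

\section{Uniqueness of the unbounded vacant component}\label{sec:unique}

We now prove the main result.

\begin{theorem}\label{thm:main}
Let $d\geq3$, $\alpha>0$ and $r>0$. The number of unbounded connected components of $\V^\alpha_r$ is almost surely $0$ or almost surely $1$.
\end{theorem}

For an open set $U$ and a positive integer $R$, an \emph{$R$-end} of $U$ is an unbounded component of $U\setminus B(R)$. We show that no component of $\V$ contains three ends, and then that any ends can be joined by a local modification.

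\subsection{Cells and ends}

Consider the cells of $S=\bigcup_{w\in\omega}w$, and write $N_z=N_z(S)$. The cells are open connected sets of diameter at most $4\rho$, and their union is $\V$. Let $G$ be the graph whose vertices are the cells, each located at its site, with an edge between any two that intersect.

\begin{lemma}\label{l:peierls}
Almost surely $N_z<\infty$ for all $z$. Moreover, there is a constant $M$ such that almost surely every infinite connected subgraph of $G$ contains infinitely many cells located at sites with $N_z\leq M$.
\end{lemma}

\begin{proof}
Let $\theta>0$, take $M$ from Theorem~\ref{thm:local}, and call $z$ \emph{bad} if $N_z>M$. Let $Z$ be a finite set of sites at mutual distances greater than $10\rho$. Apply (I1) to a ball containing all the disjoint balls $B(z,5\rho)$, $z\in Z$. Inside it, $S$ is drawn by finitely many Brownian motions, independent given their starting points. Together they make finitely many excursions from $\partial B(z,4\rho)$ to $\partial B(z,5\rho)$, $z\in Z$.

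Condition on the sequences of starting points and endpoints of all these excursions. By the strong Markov property, the traces are then independent, with laws that are translates of the $\mathsf P_{a,b}$. Since $N_z$ is determined by the traces around $z$, Theorem~\ref{thm:local} gives
\[
\P[\text{all sites of $Z$ are bad}]\leq\theta^{|Z|}.
\]
As $\theta$ is arbitrary, each $N_z$ is almost surely finite. Thus every bounded set meets only finitely many cells, and $G$ is locally finite.

Consider self-avoiding sequences of $\ell$ sites with a given first site and steps of length at most $4\rho$. There are at most $C^\ell$ of them, and each contains at least $c\ell$ sites at mutual distances greater than $10\rho$. Choose $\theta$ with $C\theta^c<1$. By the union bound, almost surely there is no infinite such sequence of bad sites.

Now suppose that all but finitely many cells of an infinite connected subgraph were located at bad sites. By local finiteness it would contain an infinite self-avoiding path of such cells. Their locations form an infinite set connected by steps of length at most $4\rho$, which yields an infinite sequence of the kind just excluded.
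\end{proof}

\begin{proposition}\label{p:ends}
Almost surely, for all $R\geq R_0\geq1$,
\begin{itemize}
\item[(a)] every unbounded component of $\V$, and every $R_0$-end of $\V$, contains an $R$-end of $\V$;
\item[(b)] no component of $\V$ contains three $R$-ends of $\V$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $D$ be the set in question. If $D$ misses $B(R)$, it is itself an $R$-end. Otherwise, since $D$ is path connected, every component of $D\setminus B(R)$ that leaves $B(R+5\rho)$ meets the sphere $\partial B(R+5\rho)$. It then contains one of the finitely many cells meeting that sphere. So there are finitely many such components, and one of them is unbounded.

(b) Suppose that a component of $\V$ contains three $R$-ends. The cells contained in it form a component $G'$ of $G$. Let $F\subset G'$ be a finite connected set containing all cells of $G'$ that meet $B(R)$. The union of the cells in a branch of $F$ is a connected subset of $\V\setminus B(R)$, so it meets at most one of the three ends. Each end meets infinitely many cells of $G'$, and $F$ has finitely many branches. Hence $F$ has three infinite branches.

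Mark the cells at sites with $N_z\leq M$. By Lemma~\ref{l:peierls}, each of the three branches contains infinitely many marked cells. By Lemma~\ref{l:BK}, this has probability zero.
\end{proof}

\subsection{Joining ends}

\begin{proposition}\label{p:join}
Let $j,R_0\geq1$, and suppose that $\V$ has at least $j$ $R_0$-ends with positive probability. Then with positive probability there is an $R$ such that some component of $\V$ contains $j$ $R$-ends.
\end{proposition}

\begin{proof}
Choose $K$ such that, with positive probability, $j$ different $R_0$-ends meet $B(K-2)$. Let $\omega'$ consist of the trajectories that avoid $B(K)$. Let $w_1,\dots,w_n$ be the others, each entering $B(K)$ at time $0$. Choose $T>0$ such that, with positive probability, in addition no $w_i$ visits $B(K)$ during $[T,\infty)$. Call this event $E_0$.

Let $\mathcal G$ be the $\sigma$-algebra generated by $\omega'$, $n$ and the half-paths $w_i(-\infty,0]$ and $w_i[T,\infty)$. By (I1), given $\mathcal G$, the pieces $w_i[0,T]$ are independent Brownian bridges of duration $T$. Let $\V'$ be the complement of the unit sausages of $\omega'$ and of the half-paths. This open set is $\mathcal G$-measurable, contains $\V$, and agrees with $\V$ outside a bounded set.

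Let $E\in\mathcal G$ be the event that, for all large $R$, some component of $\V'$ contains $j$ $R$-ends of $\V'$. On $E_0$ we have $B(K-2)\subset\V'$, so the $j$ chosen $R_0$-ends lie in one component of $\V'$. By Proposition~\ref{p:ends}(a), each of them contains an $R$-end of $\V$, which for large $R$ is also an $R$-end of $\V'$. Hence $\P[E]\geq\P[E_0]>0$.

Now condition on $\mathcal G$ and assume that $E$ occurs. By Proposition~\ref{p:conn}, almost surely there are paths $\sigma_i$ from $w_i(0)$ to $w_i(T)$ with $B(\sigma_i,1)\cap\V'=\emptyset$. Take $R$ so large that all $\sigma_i$ lie in $B(R-2)$ and $j$ $R$-ends of $\V'$ lie in one component. Let $\pi\subset\V'$ be a path meeting all $j$ of these ends. By compactness there is $\delta\in(0,1)$ such that $\pi$ misses every $B(\sigma_i,1+\delta)$.

A Brownian bridge has full support among the paths with its endpoints. So with positive conditional probability, $w_i[0,T]\subset B(\sigma_i,\delta)$ for all $i$. In that case $\pi\subset\V$ and $\V\setminus B(R)=\V'\setminus B(R)$. Thus $j$ $R$-ends of $\V$ lie in one component of $\V$.
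\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{p:join} with $j=3$ and Proposition~\ref{p:ends}(b),
\begin{equation}\label{eq:two}
\text{almost surely, for every $R$, the set $\V$ has at most two $R$-ends.}
\end{equation}
The number of unbounded components of $\V$ is almost surely constant, by \eqref{eq:ergodic}. Suppose that it is at least two. Then $\V$ has at least two $1$-ends, by Proposition~\ref{p:ends}(a). By Proposition~\ref{p:join} with $j=2$, with positive probability one component contains two $R$-ends for some $R$. Another unbounded component then contains a third $R$-end, which contradicts \eqref{eq:two}. \qed

\begin{thebibliography}{99}

\bibitem{BK} R.\,M. Burton and M. Keane (1989) Density and uniqueness in percolation. \emph{Comm. Math. Phys.} \textbf{121}, 501--505.

\bibitem{DRS} A. Drewitz, B. R\'ath and A. Sapozhnikov (2014) Local percolative properties of the vacant set of random interlacements with small intensity. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{50}, 1165--1197.

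\bibitem{Fu} J.\,H.\,G. Fu (1985) Tubular neighborhoods in Euclidean spaces. \emph{Duke Math. J.} \textbf{52}, 1025--1046.

\bibitem{GKN} A. Gandolfi, M.\,S. Keane and C.\,M. Newman (1992) Uniqueness of the infinite component in a random graph with applications to percolation and spin glasses. \emph{Probab. Theory Related Fields} \textbf{92}, 511--527.

\bibitem{Li} X. Li (2020) Percolative properties of Brownian interlacements and its vacant set. \emph{J. Theoret. Probab.} \textbf{33}, 1855--1893.

\bibitem{MS2} Y. Mu and A. Sapozhnikov (2023) Uniqueness of the infinite connected component for the vacant set of random interlacements on amenable transient graphs. \emph{Electron. Commun. Probab.} \textbf{28}, no.~55.

\bibitem{MS} Y. Mu and A. Sapozhnikov (2024) On questions of uniqueness for the vacant set of Wiener sausages and Brownian interlacements. \emph{Probab. Theory Related Fields} \textbf{190}, 703--751.

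\bibitem{RSS} J. Rataj, V. Schmidt and E. Spodarev (2009) On the expected surface area of the Wiener sausage. \emph{Math. Nachr.} \textbf{282}, 591--603.

\bibitem{Sz} A.-S. Sznitman (2013) On scaling limits and Brownian interlacements. \emph{Bull. Braz. Math. Soc.} \textbf{44}, 555--592.

\bibitem{Te} A. Teixeira (2009) On the uniqueness of the infinite cluster of the vacant set of random interlacements. \emph{Ann. Appl. Probab.} \textbf{19}, 454--466.

\bibitem{TT} A. Teixeira and J. Tykesson (2013) Random interlacements and amenability. \emph{Ann. Appl. Probab.} \textbf{23}, 923--956.

\end{thebibliography}
\end{document}
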